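\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title[Classification of quantized screening operators]
{Quantized W-algebras and Lie superalgebras:\\
a classification from the screening operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We take a finite family of quantized screening currents with unknown correlation functions, and ask for a finite sum of vertex operators that commutes with all of them up to a total $q$-difference. The number of terms and the number and order of the poles are unrestricted, and derivatives are allowed. We prove that if a nontrivial such sum exists, then the Bethe equations of the classical limit, assumed connected, are those of a finite-dimensional contragredient Lie superalgebra. Every such superalgebra occurs. For generic bosons the screening currents must be exactly those of Frenkel and Reshetikhin. For generic fermions we also obtain the complete list, which answers a question of Feigin, Jimbo and Mukhin in the generic case.
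\end{abstract}

\section{Introduction.}

In \cite{SKAO} Shiraishi, Kubo, Awata and Odake found a $q$-deformed Virasoro algebra, together with screening currents that commute with it up to a total difference. This was extended to $\mathfrak{sl}(N)$ in \cite{FF}. In \cite{FR} Frenkel and Reshetikhin wrote down quantized screening currents for every simple Lie algebra.

In \cite{DF} Ding and Feigin reversed the construction. They began with one or two screening currents whose correlation functions were unknown. They required that a sum of two or three vertex operators, each having at most one pole against each screening current, lie in the commutant. This fixed the correlation functions, and produced $\mathfrak{sl}(2)$, $\mathfrak{sl}(3)$ and the new case $\mathfrak{sl}(2|1)$. Kojima \cite{Ko} carried the method over to $\mathfrak{sl}(m|n)$. Orthosymplectic examples were found in \cite{FJMV}, and $D(2,1;\alpha)$ was treated in \cite{FJM}. The last paper leaves open the problem of listing the systems of fermionic screening currents that admit a nontrivial finite $qq$-character.

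In these works either the superalgebra or the shape of the commuting operator is given in advance. In this paper we assume neither, and show that the superalgebra is forced. A system of screening currents $S_i(z)$ has a classical limit, which is a system of Bethe equations with arbitrary shifts. Suppose that these equations are connected, and that the commutant contains one nontrivial finite sum of vertex operators and their derivatives. Our main result, Theorem \ref{main}, says that the equations are then
\begin{equation}\label{bethe}
P_i(u)\prod_j\frac{Q_j(u-B_{ij}/2)}{Q_j(u+B_{ij}/2)}=1
\quad\text{at the zeros of }Q_i(u),
\end{equation}
with the usual modification at odd non-isotropic roots. Here $B$ is the Gram matrix of a system of simple roots of a simple Lie algebra, or of one of
\begin{equation}\label{list}
\mathfrak{sl}(m|n),\quad \mathfrak{osp}(m|2n),\quad D(2,1;\alpha),\quad F(4),\quad G(3).
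\end{equation}
The equations \eqref{bethe} are familiar from \cite{OW,T}. We prove in fact that no other Bethe equations of this kind admit a formally pole-free transfer matrix eigenvalue (Theorem \ref{classical}).

The classical limit forgets rational powers of $q$. When no zero and pole cancel in the limit, we recover these powers if all the $S_i$ are bosons, or if all are fermions (Theorem \ref{exact}). In the first case the system is one of those of \cite{FR}. In the second case its diagram is a chain, a triangle, or a chain ending in a triangle, with explicit exponents.

The pole-free condition is a differential version of the upper bound \cite{BFZ} of a cluster algebra on an infinite periodic quiver. For simple Lie algebras these quivers are the ones of \cite{HL}. We use the bosonic and fermionic transformations of Bethe equations \cite{MV,T}, and the description of mutations as birational maps \cite{GHK}. As in \cite{H,S}, we show that reflections produce only finitely many roots. The difficulty is that an arbitrary system has no reflections to begin with. We obtain them from the longest loop at each node.

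Section 2 contains the definitions and the classical limit. Sections 3, 4 and 5 treat one, two and several screening operators. Section 6 determines the exact exponents. Section 7 shows that every superalgebra of the list occurs; for the exceptional Lie algebras we quote this from the literature. Section 8 states what is left open.

\section{The commutant of a system of screening operators and its classical limit}

Fix $0<|q|<1$ and a $\QQ$-subspace $\Gamma\subset\C$ containing $1$, on which $x\mapsto q^x$ is injective. Choose a splitting $\Gamma=\QQ\oplus G$ and write $x=x^\circ+\bar x$. The group ring $\Z[\Gamma]$ has the basis $[x]$.

Let $S_i(z)$, $i\in I$, be finitely many vertex operators. We call the elements of $I$ colours. Put
$$A_i(z)={:}S_i(z)S_i(qz)^{-1}{:}.$$
We assume that $A_i(z)S_j(w)$ and $S_j(w)A_i(z)$ have the same correlation function, which is rational in $w/z$, and finite and nonzero at $0$ and $\infty$. Let $C_{ij}(x)$ be its order at $w=zq^x$, where $x\in\Gamma$, and put $C_{ij}=\sum C_{ij}(x)[x]$. The correlation function of $A_i$ and $A_j$ can be computed in two ways, and this shows that $C_{ij}(x)+C_{ji}(1-x)$ has period $1$. Thus
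\begin{equation}\label{sym}
C_{ij}(x)=-C_{ji}(1-x),\qquad \sum_xC_{ij}(x)=0 .
\end{equation}
A \emph{system} is any matrix over $\Z[\Gamma]$ satisfying \eqref{sym}. Its screening currents obey
$$S_i(z)S_j(w)=z^{b_{ij}}f_{ij}(w/z)\,{:}S_i(z)S_j(w){:},$$
$$f_{ij}(\zeta)=\prod_x(q^{1-x}\zeta;q)_\infty^{-C_{ij}(x)},\qquad b_{ij}=-\sum_x xC_{ij}(x).$$
A \emph{shift} of the system replaces each $S_i(z)$ by $S_i(q^{x_i}z)$.

Next we describe the operators in which we look for the commutant. Let $Q_i(z)$ be a vertex operator whose correlation function with $S_j(w)$ is $(1-w/z)^{\delta_{ij}}$. For a \emph{point} $p=(i,x)\in I\times\Gamma$ write $Q_p=Q_i(zq^x)$, define $A_p$ and $S_p$ likewise, and put $p+n=(i,x+n)$. All products are normally ordered. Then
$$S_p=A_pS_{p+1},\qquad A_{(i,x)}=P_{(i,x)}\prod_{j,y}Q_{(j,x+y)}^{C_{ij}(y)},$$
where $P_p$ has constant correlation functions with the screening currents.

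Let $V$ be the commutative algebra freely generated by the invertible elements $Q_p,P_p$ and their derivatives under $\partial=z\partial_z$. It is graded by the group $L$ of Laurent monomials in $Q_p,P_p$, and $\partial$ preserves the grading. The \emph{monomials} of an element are the degrees of its nonzero components. Let $d_p(\Lambda)$ be the exponent of $Q_p$ in $\Lambda\in L$, and put $\Lambda(s)=e^{s\partial}\Lambda$.

Let $g_p(\Lambda)\in\C((w))^\times$ be the correlation function of $S_p(w)$ with $\Lambda$. It is multiplicative in $\Lambda$, and
\begin{equation}\label{rule}
\operatorname{ord}g_p(\Lambda)=d_p(\Lambda),\qquad
\frac{g_p(A_{p'})}{g_{p+1}(A_{p'})}(w)=\frac{g_{p'}(A_p)}{g_{p'+1}(A_p)}(-w).
\end{equation}
Let $E_p(w):V\to V((w))$ be the homomorphism $\Lambda(s)\mapsto g_p(\Lambda)(w-s)\Lambda(s)$. The commutator of $T\in V$ with a screening current is a sum of derivatives of delta functions, given by the polar parts $[S_p(w)E_p(w)T]_-$. It is a total $q$-difference exactly when
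\begin{equation}\label{total}
\sum_{n\in\Z}\big[S_{p+n}(w)E_{p+n}(w)T\big]_-=0\qquad\text{for all }p.
\end{equation}

A \emph{current} is an element $T\in V$ that satisfies \eqref{total} and has degree zero, that is, $\sum_xd_{(i,x)}=0$ on its monomials for each $i$. The degree condition says that each correlation function has as many zeros as poles, as in \cite{DF}. A current is \emph{nontrivial} if it involves some $Q_p$.

This covers finite sums of vertex operators in any Heisenberg algebra in which the screening bosons are independent. Poles cancel in \eqref{total} only between terms whose ratio is a product of the $A_p^{\pm1}$. So such a sum splits into pieces of the form $\Lambda$ times a Laurent polynomial in the $A_p$. In each piece $\Lambda$ can be replaced by the monomial in the $Q_p$ with the same zeros and poles.

Call any family of homomorphisms $g_p:L\to\C((w))^\times$ satisfying \eqref{rule} a \emph{rule}. The next lemma is a change of normal ordering, in the manner of \cite{B}.

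\begin{lemma}\label{twist}
For two rules $g,g'$ there is a graded linear automorphism $\Phi$ of $V$ that carries the currents of $g$ onto those of $g'$. It preserves the differential subalgebra generated by any subgroup of $L$.
\end{lemma}

\begin{proof}
Let $\hat L$ be the group generated by $L$ and the $S_p$. It is free on the $Q_p$ and $S_p$. There is a bimultiplicative map $r:\hat L\times\hat L\to\C[[w]]^\times$ with
$$r(\Lambda,M)(w)=r(M,\Lambda)(-w),\qquad r(S_p,\Lambda)=g'_p(\Lambda)/g_p(\Lambda)\quad(\Lambda\in L).$$
Indeed, take as generators the $Q_p$, the $A_p$, and one $S_p$ from each class $p+\Z$. Put $r=1$ on the pairs $(Q,Q)$ and $(S,S)$. The other values are prescribed, and they are consistent on the pairs $(A,A)$ by \eqref{rule}.

Choose $\sigma:\hat L\to\C^\times$ with $\sigma(\Lambda M)=\sigma(\Lambda)\sigma(M)r(\Lambda,M)(0)$ and $\sigma(S_p)=1$. Set
$$\Phi\Big(\prod_a\Lambda_a(s_a)\Big)=\prod_{a<a'}r(\Lambda_a,\Lambda_{a'})(s_a-s_{a'})\prod_a\sigma(\Lambda_a)\Lambda_a(s_a).$$
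This is well defined and invertible. It is the rescaling by $\sigma$, composed with the exponential of the second order Wick operator with kernel $\log(r(w)/r(0))$. That operator is locally nilpotent because its kernel vanishes at $w=0$. The formula gives $\Phi(S_p(w)E_p(w)T)=S_p(w)E'_p(w)\Phi(T)$, and also the last assertion.
\end{proof}

A \emph{classical system} is a matrix $c_{ij}\in\Z[G]$ with
$$c_{ij}(x)=-c_{ji}(-x),\qquad\sum_xc_{ij}(x)=0.$$
It is \emph{connected} if the graph on $I$ with edges $c_{ij}\ne0$ is connected. Put $B_{ij}=-\sum xc_{ij}(x)$. The \emph{classical limit} of $C$ is its image under $[x]\mapsto[\bar x]$; then $B_{ij}=\bar b_{ij}$.

The elements of $K=I\times G$ are called \emph{vertices}. For $k=(i,x)$ and $l=(j,y)$ put $c_{kl}=c_{ij}(y-x)$. This matrix is skew-symmetric. Let $J$ be the algebra freely generated by invertible $Q_k,P_k$ and their derivatives, graded like $V$, and put
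$$y_k=P_k\prod_lQ_l^{c_{kl}}.$$
An \emph{arc} is a differential homomorphism $J\to\C((u))$. It is a \emph{$k$-arc} if $Q_k$ has a simple zero, the other $Q_l$ and all $P_l$ are units of $\C[[u]]$, and the Bethe equation $y_k(0)=1$ holds. We call $t\in J$ \emph{pole-free at $k$} if it is regular along every $k$-arc. For $t$ without derivatives this is the usual requirement of the analytic Bethe ansatz, with the shifted functions treated as independent.

Regularity is a Zariski closed condition on finitely many Taylor coefficients, so it can be tested on generic arcs. If an irreducible polynomial $h$ divides the reduced denominator of a fraction, then the fraction has a pole along a generic arc through $\{h=0\}$. We will use both facts freely.

\begin{prop}\label{limit}
If a system has a nontrivial current, then its classical limit has an element $t\in J$ that is pole-free at all vertices, has degree zero in each colour, and involves some $Q_k$.
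\end{prop}

\begin{proof}
Define a rule by $g_{(i,x)}(Q_{(i,y)})=y-x-w$ for $y-x\in\QQ$, with value $1$ on all other generators. It satisfies \eqref{rule}, since both sides are rational functions with the same divisor, equal to $1$ at infinity. By Lemma \ref{twist} there is a nontrivial current $T$ for this rule.

Substitute $Q_{(i,x)}\mapsto Q_{(i,\bar x)}(u+\hbar x^\circ)$, and likewise for $P$. Taylor expansion gives a series $\sum\hbar^nT_n$ with $T_n\in J$ of degree zero. The substitution is injective, because the jets of a polynomial at distinct points can be prescribed freely. So some $T_n$ involves a $Q_k$. Let $t=T_{n_0}$ be the first one.

Take a generic $k$-arc, and write $Q_k=uQ^0(u)$ on it. Let $F(u,v)$ be the result of the substitution along this arc, with $Q_k$ replaced by $(u-v)Q^0(u)$. It lies in the ring
$$\mathcal M=\mathcal O\big[(v-u-\hbar x)^{-1}:x\in\QQ\big],\qquad \mathcal O=\C[[u,v,\hbar]][\hbar^{-1}].$$
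Regard $k$ as a point, and let $A(u)=y_k(u)+O(\hbar)$ be the image of $A_k$ when $Q_k$ is replaced by $Q^0$. Put $\tau f(v)=A(v)^{-1}f(v+\hbar)$.

The part of $T$ of degree $\delta$ in the $Q_{k+x}$, $x\in\QQ$, satisfies \eqref{total} at the points $k+x$ by itself. For this part, $\hbar^{\delta}E_{k+x}(w)T$ is mapped to the value of $F$ at $v=u+\hbar(x+w)$. Now $\mathcal M/\mathcal O$ is the direct sum of the polar parts at the various $x$, and $\tau$ moves $x$ by $1$. Condition \eqref{total} says that the polar parts of $F$ in a class $x+\Z$ cancel after they are moved to one point. Thus
$$F\in\mathcal O+(1-\tau)\mathcal M .$$

Let $R=\C[[u]]$ or $\C((u))$. Modulo $\hbar$, the operator $1-\tau$ on $R[[v,\hbar]]$ is multiplication by $1-y_k(v)^{-1}$, which is $v$ times a unit. Therefore
$$R[[v,\hbar]]=R[[\hbar]]\oplus\operatorname{Im}(1-\tau),$$
and the projection $\pi$ onto the first summand is $f\mapsto f|_{v=0}$ modulo $\hbar$. After inverting $\hbar$, we get $\pi(F)\in\pi(\mathcal O)\subset\C[[u]]((\hbar))$. The terms of $F$ of order less than $n_0$ in $\hbar$ lie in $\C[[u]]$, and $\pi$ fixes them. So the coefficient of $\hbar^{n_0}$ in $\pi(F)$ is the value of $t$ along the arc, and it is regular.
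\end{proof}

\section{The case of one screening operator.}

In this section and the next two we work with a classical system. Here we single out one colour $i$ and determine $c_{ii}$.

Draw $n_{kl}=\max(0,-c_{kl})$ arrows from $k$ to $l$. An arrow from $(i,x)$ to $(j,y)$ has \emph{length} $y-x$. The lengths of the arrows from a vertex to its own colour $i$ are the \emph{loops} of $i$. For $i\ne j$ let $n_{ij}$ be the number of arrows from a vertex of colour $i$ to the colour $j$. Then $n_{ij}=n_{ji}$. Let $\mu_k$ be the differential automorphism of the fraction field of $J$ that sends $Q_k$ to $Q_k(1-y_k)$ and fixes the other generators.

\begin{lemma}\label{basic}
Let $t$ be pole-free at $k$.

{\rm(a)} The components of $t$ in the cosets of any group of monomials containing $y_k$ are pole-free at $k$.

{\rm(b)} $\mu_k(t)\in J$.

{\rm(c)} If $t\neq0$ has all its monomials in $my_k^{\Z}$, then the greatest and least exponents of $y_k$ differ by at least $-d_k(m)$.
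\end{lemma}

\begin{proof}
Constant rescalings of the generators that fix $y_k$ preserve $k$-arcs. This gives (a).

The only possible denominator of $\mu_k(t)$ is a power of $1-y_k$. A generic arc through $\{y_k=1\}$, composed with $\mu_k$, is a $k$-arc. This gives (b).

For (c), replace $P_k$ by $\zeta P_k$. The Laurent polynomial $\mu_k(t)$ has the same order at $\zeta=0$ as $t$. Its degree at $\zeta=\infty$ is that of $t$ plus $d_k(m)$.
\end{proof}

Call $t$ \emph{admissible} if it has the properties in Proposition \ref{limit} and its monomials lie in one coset of the group generated by all the $y_k$. By (a), we can always pass to an admissible component. From now on the system is connected and $t$ is admissible.

Give $P_{(i,x)}$ the weight $\alpha_i$, where $\{\alpha_i\}$ is the standard basis of $\Z^I$, and give $Q_k$ the weight $0$. Let $\cN$ be the convex hull of the weights of $t$. Put $(\alpha_i,\alpha_j)=B_{ij}$.

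We say that $t$ is \emph{polynomial at $k$} if $Q_k$ is absent from its denominator. This means that $t$ stays regular when the Bethe equation is dropped from the definition of a $k$-arc.

\begin{lemma}\label{all}
Each colour $i$ has a vertex at which $t$ is not polynomial, and $\alpha_i\in\cN-\cN$.
\end{lemma}

\begin{proof}
Suppose $t$ is polynomial at all vertices of colour $i$. Having degree zero, it does not involve their variables $Q_k$. If $l$ is adjacent to such a $k$, then rescaling $Q_k$ changes $y_l(0)$ arbitrarily and does not change $t$. So $t$ is polynomial at all vertices of the adjacent colours. By connectedness $t$ involves no $Q_k$, a contradiction.

If $\alpha_i\notin\cN-\cN$, then no two weights of $t$ are congruent modulo $\alpha_i$. So each weight component is pole-free at the vertices of colour $i$. It is homogeneous in their variables $P_k$, so the Bethe equations can be dropped. This contradicts the first part.
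\end{proof}

For $X\subset K$ put $\deg_X=\sum_{k\in X}d_k$.

\begin{lemma}\label{layer}
Let $X\subset K$ be divided into layers indexed by $\Z$, so that each arrow within $X$ goes from a layer to the next one. Suppose each vertex has $n\ge1$ incoming and $n$ outgoing arrows within $X$. Let $f\in J$ be pole-free on $X$. Then $\deg_X\ge0$ on the monomials of $f$. If $\deg_X=0$ on all of them and $n\ge2$, then $f$ involves no $Q_k$ with $k\in X$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(a) we may assume $f=\sum f_v$, where $f_v$ has the single monomial $m\prod_{k\in X}y_k^{v_k}$. All these monomials have the same $\deg_X$. Order $X$ compatibly with the layers. Order the vectors $v$ lexicographically, with later coordinates more significant. Choose $m$ so that the least $v$ with $f_v\neq0$ is $0$.

Start from $v=0$ and go through $X$ in increasing order. At the vertex $k$, increase $v_k$ to the greatest value for which $f_v\ne0$. Only finitely many steps change $v$. Before the step at $k$ the coordinates from $k$ on are zero, so by minimality no negative value of $v_k$ is possible. Lemma \ref{basic}(c) gives
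\begin{equation}\label{step}
v_k\ge0,\qquad v_k\ge-d_k(m)+\sum_{l\in X}n_{lk}v_l .
\end{equation}
Summing over $k$, we get $\deg_X(m)\ge(n-1)\sum v_k\ge0$.

If $\deg_X(m)=0$ and $n\ge2$, no step changes $v$. Then $f_0$ is itself pole-free on $X$. It is homogeneous in each $P_k$, so it is polynomial on $X$. Having degree zero, it involves no $Q_k$ with $k\in X$. Subtract it from $f$ and repeat.
\end{proof}

A \emph{line} is a set $X\subset K$, identified with $\Z$, whose only arrows are single arrows $k\to k+1$. On a line we write
$$y_k=\hat P_kQ_{k-1}/Q_{k+1},\qquad Y_k=Q_{k+1}/Q_k,\qquad \chi_k=Y_k(1-y_k).$$
We regard the $\hat P_k$ and the variables outside $X$ as coefficients. For a monomial with $\deg_X=0$ put $\lambda_X=\sum_{k\in X}kd_k$. Thus $\lambda_X(Y_k)=1$ and $\lambda_X(y_k)=-2$.

\begin{lemma}\label{line}
Let $f\neq0$ be pole-free on a line $X$, with $\deg_X=0$.

{\rm(a)} $f$ is a differential polynomial in the $\chi_k$.

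{\rm(b)} The greatest and least values of $\lambda_X$ on its monomials are opposite.

{\rm(c)} Let $f$ be pole-free but not polynomial at $l\notin X$. Then $\prod_{k\in X}Q_k^{c_{lk}}=\prod_kY_k^{e_k}$ with all $e_k\ge0$.
\end{lemma}

\begin{proof}
(a) Let $f$ involve only $Q_1,\dots,Q_N$ on the line. We have $Q_{k+1}=\chi_kQ_k+\hat P_kQ_{k-1}$. By induction $Q_0,\dots,Q_{N+1}$ are distinct irreducible polynomials in the independent variables $Q_0,Q_1,\chi_1,\dots,\chi_N$. In these variables the denominator of $f$ is a product of powers of $Q_1,\dots,Q_N$. A generic arc through $\{Q_k=0\}$ is a $k$-arc, so there is no denominator. As $f$ has degree zero in $Q_0,Q_1$, it does not involve them.

(b) The two terms of $\chi_k$ have $\lambda_X=1$ and $\lambda_X=-1$. Each of the two families of terms is differentially independent. So the extreme values are $\pm e$, where $e$ is the degree of $f$ in the $\chi_k$.

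(c) Rescaling all $Q_k$, $k\in X$, by one constant preserves $f$. It must then preserve $y_l$, or else $f$ would be polynomial at $l$. So the product has the form $\prod Y_k^{e_k}$. Suppose $e=\min e_k<0$.

Take a generic arc on which $Q_l$ has a simple zero and the other generators are units. On it $y_k$ has order $e_k-e_{k-1}$. Choose $R_k$ of order $e_k-e$ with $R_k=-y_kR_{k-1}$. Choose $\Sigma_k\in\C[[u]]$ with $\Sigma_{k+1}-\Sigma_k=R_k$. The substitution $Q_k\mapsto Q_k\Sigma_k$ preserves all $\chi_k$, hence the value of $f$.

The value $\Sigma_k(0)$ jumps only where $e_k=e$. So $y_l(0)$ is multiplied by $(\Sigma_+/\Sigma_-)^e$, where $\Sigma_\pm=\Sigma_k(0)$ for $\pm k\gg0$. The difference $\Sigma_+-\Sigma_-=\sum R_k(0)$ is nonzero, since the leading coefficients of the $y_k$ are generic. The number $y_l(0)$ is generic independently of them. We can therefore add a constant to all $\Sigma_k$ so that they are units and the new arc is an $l$-arc. Then $f$ is regular on the original arc, so it is polynomial at $l$, a contradiction.
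\end{proof}

\begin{prop}\label{one}
Each colour $i$ is of one of three kinds:

{\rm grey}, with no loops and $B_{ii}=0$;

{\rm white}, with one loop $\beta\neq0$ and $B_{ii}=2\beta$;

{\rm black}, with two loops $\beta,-\beta/2$ and $B_{ii}=\beta\neq0$.

\noindent
Let $i$ be white or black, and put $a_{ij}=2B_{ij}/B_{ii}$. For $j\ne i$ this is an integer, even if $i$ is black. We have $n_{ij}\le-a_{ij}$, and $a_{ij}=0$ if $n_{ij}=0$. The reflection $s_i:\alpha_j\mapsto\alpha_j-a_{ij}\alpha_i$ preserves $\cN-\cN$.
\end{prop}

\begin{proof}
Suppose $i$ has loops. Make $G$ a totally ordered group, and let $\beta$ be a loop of greatest absolute value, with multiplicity $n$. Then $-\beta$ is not a loop, and neither is any other multiple of $\beta$. So Lemma \ref{layer} applies to each coset $X$ of $\Z\beta$ in the colour $i$. The numbers $\deg_X$ are nonnegative on the monomials of $t$ and have sum zero, so they all vanish. By Lemmas \ref{all} and \ref{layer}, $n=1$. The cosets are therefore lines.

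By Lemma \ref{all} and translation invariance, the conclusion of Lemma \ref{line}(c) holds for all these lines $X$ and all $l\notin X$. For two such lines put $a_{XX'}=-\lambda_X(y_l)$, where $l\in X'$. This is a generalized Cartan matrix. It is symmetric because $c_{kl}$ is skew-symmetric and invariant under translation by $\beta$. An entry vanishes only if there are no arrows between the two lines.

Take a connected component $\mathcal C$ of its Dynkin diagram on which $t$ depends. Take a component $t'$ of $t$, in a coset of the group generated by the $y_k$ on $\mathcal C$, that involves a variable $Q_k$ on $\mathcal C$. Treat the lines of $\mathcal C$ as colours, with roots $\alpha_X$, and let $\cN'$ be the convex hull of the weights of $t'$. The proof of Lemma \ref{all} applies unchanged. Thus $t'$ involves every line of $\mathcal C$, so $\mathcal C$ is finite, and $\alpha_X\in\cN'-\cN'$.

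On the monomials of $t'$, the number $\lambda_X$ is an affine function of the weight. Apply Lemma \ref{line}(b) to the components of $t'$ of fixed weight modulo $\alpha_X$. It shows that $\cN'$ is invariant under the affine reflection $\nu\mapsto\nu+\lambda_X(\nu)\alpha_X$. So all real roots of $\mathcal C$ lie in the bounded set $\cN'-\cN'$, and $\mathcal C$ is of type $ADE$. Translations act transitively on its nodes. Hence $\mathcal C$ is $A_1$ or $A_2$.

In the first case $i$ is white. In the second case $y_l$ contains a single $Y_k$ from the other line. This gives an arrow $l\to k$, of length $e$ say, and an arrow $k+1\to l$ of length $-e-\beta$. Each vertex has only one outgoing arrow to the other line, so $e=-e-\beta$, and $i$ is black.

Put $\lambda_i=\sum_X\lambda_X$. For $l$ of colour $j\ne i$ we have $\lambda_i(y_l)=-B_{ij}/\beta$. This is the number of factors $Y_k$ of colour $i$ in $y_l$, which gives the statements on $a_{ij}$. Finally take a component of $t$ in a coset of the group generated by the $y_k$ of colour $i$. The longest elements of the Weyl groups of the components $\mathcal C$ reverse the sign of $\lambda_i$. So the extreme values of $\lambda_i$ on this component are opposite. Thus $\cN$ is invariant under an affine reflection with linear part $s_i$.
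\end{proof}

\section{The case of two screening operators.}

A grey colour gives no symmetry of the system. It gives a new system with the same polytope. Declare white colours even, and grey and black colours odd.

\begin{prop}\label{odd}
Let $i$ be grey. Reverse all arrows at the colour $i$. Add an arrow $l\to m$ for each old path $l\to k\to m$ with $k$ of colour $i$, and cancel opposite arrows. The new system is connected and has an admissible element with the same polytope $\cN$. Its simple roots are
$$\alpha_i'=-\alpha_i,\qquad\alpha'_j=\alpha_j+n_{ij}\alpha_i\quad(j\neq i),$$
and its matrix $B'$ is their Gram matrix.
\end{prop}

\begin{proof}
In this proof $k$ runs over the colour $i$, and $l,m$ over the other colours. Take new generators of $J$:
$$Q'_k=Q_k^{-1}\prod_lQ_l^{n_{kl}},\quad Q'_l=Q_l,\quad P'_k=P_k^{-1},\quad P'_l=P_l\prod_k(-P_k)^{n_{kl}}.$$
Put $y'_k=y_k^{-1}$ and $y'_l=y_l\prod_k(-y_k)^{n_{kl}}$. Substitution shows that these are the elements $y$ of the system with
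$$c'_{kl}=-c_{kl},\qquad c'_{lm}=c_{lm}+\sum_k(n_{mk}n_{kl}-n_{lk}n_{km}),$$
which is the system described. It is connected, because arrows can disappear only between neighbours of $i$. Adding up the lengths of the new arrows gives the assertion on $B'$.

The $\mu_k$ commute. Let $\mu$ be their product and $t'=\mu(t)$. As in Lemma \ref{basic}(b), $t'\in J$. It has degree zero and involves some $Q$, because $\mu$ commutes with the rescaling of each colour and fixes all $P$. Expansion in powers of the $y_k$ shows that it lies in the same coset as $t$.

On a generic new $k$-arc, $Q_k$ has a simple pole and $1-y_k$ has a simple zero. Composing with $\mu$ gives an arc of units, so $t'$ is regular on it.

On a generic new $l$-arc, $Q_k$ has order $n_{kl}$, and $y_k$ has order $n_{lk}-n_{kl}$. So $Q_k(1-y_k)$ is a unit, and
$$\mu(y_l)=y_l\prod_k(1-y_k)^{n_{kl}-n_{lk}}=y'_l\,(1+O(u)).$$
Composing with $\mu$ gives an old $l$-arc. Thus $t'$ is admissible.

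Take a component of $t$ of fixed weight modulo $\alpha_i$, and replace every $P_k$ by $\zeta P_k$. As in Lemma \ref{basic}(c), $\mu$ preserves the order at $\zeta=0$. It preserves the degree at $\zeta=\infty$ since $t$ has degree zero in the colour $i$. So the polytope is unchanged.
\end{proof}

We call this operation the \emph{odd reflection} at $i$. Lemma \ref{all} and Proposition \ref{one} apply to every system reached by odd reflections. So the finite set
$$\Omega=(\cN-\cN)\cap\Z^I$$
contains all their simple roots, and is preserved by the reflections in the non-isotropic ones.

\begin{prop}\label{two}
For $i\ne j$ we have $n_{ij}\le1$, and $n_{ij}=1$ exactly when $B_{ij}\ne0$. An odd reflection at $i$ changes the parity of the neighbours of $i$ and of no other colour.
\end{prop}

\begin{proof}
Suppose $n=n_{ij}\ge2$. Consider two reflections that preserve $\Omega$, with independent roots in the plane of $\alpha_i,\alpha_j$. They generate a finite group on this plane, so the product of their two Cartan numbers lies in $[0,4)$.

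If neither colour is grey, then $a_{ij}a_{ji}\ge n^2\ge4$, which is impossible.

Let $i$ be grey and $j$ not grey, and put $a=-a_{ji}\ge n$. The root $\gamma=\alpha_j+n\alpha_i$ is simple after the odd reflection at $i$, and $(\gamma,\gamma)=(1-na)B_{jj}\ne0$. The product of the Cartan numbers of $\alpha_j$ and $\gamma$ is $(2-na)^2/(1-na)<0$, which is impossible.

Let both be grey. If $B_{ij}\ne0$, the odd reflection at $i$ leads to the previous case. If $B_{ij}=0$, both colours stay grey under alternating odd reflections, and $n$ does not change. The successive new roots satisfy $\gamma_{s+1}=n\gamma_s-\gamma_{s-1}$. They are unbounded, so they cannot lie in $\Omega$.

Thus $n_{ij}\le1$. If $n_{ij}=1$, then $B_{ij}$ is the sum of the lengths of two arrows that do not cancel, so it is nonzero. An odd reflection adds one loop to each neighbour, and loops cancel in pairs. A colour is even exactly when its number of loops is odd. This gives the last statement.
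\end{proof}

\section{The case of several screening operators.}

Let $\g$ be the contragredient Lie superalgebra with symmetric Cartan matrix $B$ and the parities above. Let $\Delta=\Delta_+\cup-\Delta_+$ be its set of roots. We use the following facts from \cite[\S2.5]{K} and \cite{S}.

(1) Let $\alpha_i$ be odd and isotropic. Replacing it by $-\alpha_i$, and adding it to each $\alpha_j$ with $B_{ij}\ne0$, gives another base of $\g$. Only the root $\alpha_i$ changes sign.

(2) Let $B_{ii}\ne0$. Suppose the numbers $2B_{ij}/B_{ii}$, $j\neq i$, are nonpositive integers, even if $\alpha_i$ is odd. Then $s_i$ preserves $\Delta$ and permutes $\Delta_+\setminus\{\alpha_i,2\alpha_i\}$.

(3) If $B$ is indecomposable and $\g$ is finite-dimensional, then up to centre and outer Cartan elements $\g$ is a simple Lie algebra or belongs to \eqref{list}. Odd reflections lead from any base to a base whose diagram is a tree.

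\begin{thm}\label{classical}
Suppose a connected classical system has an element of $J$ that is pole-free at all vertices, has degree zero in each colour, and involves some $Q_k$. Then $\g$ is finite-dimensional. After a shift,
$$c_{ij}=[-B_{ij}/2]-[B_{ij}/2]$$
for all $i,j$, except that for an odd non-isotropic root
$$c_{ii}=[-B_{ii}]-[B_{ii}]+[B_{ii}/2]-[-B_{ii}/2].$$
\end{thm}

\begin{proof}
By Propositions \ref{odd} and \ref{two}, the odd reflections of the system are those of $\g$. By Proposition \ref{one}, fact (2) applies in every base $\Pi'$ reached by odd reflections. Let $W$ be generated by all the resulting reflections. The family of bases $w\Pi'$, $w\in W$, is closed under odd and even reflections in simple roots. All its members lie in $\Omega$.

Start from $\{\alpha_i\}$. As long as the present base contains a root of the original $\Delta_+$, reflect in that root. Such a root becomes negative and stays negative, so it is used only once. Since $\Omega$ is finite, the process stops. The positive system is then $-\Delta_+$. So every root of $\Delta_+$ is one of the roots used, or twice such a root. Hence $\g$ is finite-dimensional.

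By (3), odd reflections lead to a system whose diagram is a tree. There a shift makes the two arrows on each edge equal in length, that is, $c_{ij}=c_{ji}$. An odd reflection is an involution on systems, commutes with shifts, and preserves this symmetry. So $c_{ij}=c_{ji}$ in the original system after a shift. The formulas now follow from Propositions \ref{one} and \ref{two}.
\end{proof}

Together with Proposition \ref{limit}, this gives the main result.

\begin{thm}\label{main}
Suppose a system of quantized screening currents has a connected classical limit and a nontrivial current. Then $(\bar b_{ij})$ is the Gram matrix of a base of a simple Lie algebra, or of a superalgebra in \eqref{list}. Up to a shift, the classical limit is the one given in Theorem \ref{classical}.
\end{thm}

\section{The case of generic bosons and the case of generic fermions.}

By \eqref{sym}, every system can be written as
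$$C_{ij}=\delta_{ij}([0]-[1])-\sum_{m\in M_{ij}}[m]+\sum_{m\in M_{ji}}[1-m]$$
with finite multisets $M_{ij}\subset\Gamma$. We call it \emph{generic} if this can be done with $m+m'\notin\QQ$ for all $m\in M_{ij}$ and $m'\in M_{ji}$. Then the elements of $M_{ij}$ correspond bijectively to the arrows of the classical limit. We call the elements of $M_{ii}$ loops. The current $S_i$ is a \emph{fermion} if it has no loops, so that $f_{ii}(\zeta)=1-\zeta$. Otherwise it is a \emph{boson}.

Let the system be generic and connected, with a nontrivial current $T$. By Proposition \ref{two}, adjacent colours have $M_{ij}=\{m_{ij}\}$, and $b_{ij}=m_{ij}+m_{ji}-1$ is irrational. A white colour has one loop $\beta_i$. A black colour has loops $\beta_i,\beta_i'$ with $\bar\beta'_i=-\bar\beta_i/2$.

As in Lemma \ref{twist}, there is a symmetric integral form on $\hat L$ with $\langle S_p,\Lambda\rangle=d_p(\Lambda)$ for $\Lambda\in L$. Since all loops are irrational, we can arrange $\langle S_p,S_{p+n}\rangle=\delta_{n,0}$. Let $\epsilon$ be a bimultiplicative cocycle for the lattice vertex superalgebra of $\hat L$. Then $g_p(\Lambda)=\epsilon(S_p,\Lambda)w^{d_p(\Lambda)}$ is a rule, and we use it in this section. For this rule $S_p(w)E_p(w)$ is the ordinary lattice vertex operator of $S_p$.

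Fix a class $p+\Z$. Within a coset of the group generated by the $A_{p+n}$, call the total degree in these elements the \emph{height}. The number $\delta=\sum_nd_{p+n}$ is constant on the coset.

\begin{lemma}\label{fermion}
Let $T'\neq0$ be the component of $T$ in such a coset, and let $h$ be the difference between its greatest and least heights. Then $h\ge-\delta$. If $h=-\delta$ and $\Lambda$ is a monomial of least height, then $\Lambda\prod_nA_{p+n}^{-d_{p+n}(\Lambda)}$ is a monomial of $T'$. If $h=\delta=0$, then $T'$ involves no $Q_{p+n}$.
\end{lemma}

\begin{proof}
In the lattice generated by $L$ and the $S_{p+n}$, the orthonormal vectors $S_{p+n}$ split off. By the boson-fermion correspondence, its vertex superalgebra is the tensor product of a complementary factor and an exterior algebra. The latter is generated by the creation modes of fermions $\psi_n=S_{p+n}$ and of their duals $\psi^*_n$. Up to a common constant, the height is computed by giving $\psi_n$ height $-n$ and $\psi_n^*$ height $n$.

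Condition \eqref{total} says that the annihilation modes of $\sum_n\psi_n$ kill $T'$. So $T'$ is a polynomial in the modes of $\psi_n$ and of $\xi_n=\psi^*_n-\psi^*_{n+1}$. Split it into parts $T'_{e,a}$ with $e$ factors $\xi$ and total height $a$, where $\xi_n$ is counted with height $n$. There are $e+\delta$ factors $\psi$, so $e\ge-\delta$.

The true heights in $T'_{e,a}$ run from $a$ to $a+e$. The extreme terms are obtained by $\xi_n\mapsto\psi^*_n$ and by $\xi_n\mapsto-\psi^*_{n+1}$. Parts with different $e$ cannot cancel. So the least height of $T'$ is $\min a$, and the greatest is $\max(a+e)$. This gives $h\ge e\geq-\delta$ for each part.

If $h=-\delta$, there is only one part, and it has no factor $\psi$. Its highest term is obtained from its lowest by $\psi_n^*\mapsto-\psi_{n+1}^*$. This gives the other two statements.
\end{proof}

\begin{prop}\label{divis}
If $i$ is white or black, then $C_{li}=0$ in $\Z[\Gamma/\QQ\beta_i]$ for all $l$. If $i,j$ are adjacent and grey, then for all $l$
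\begin{equation}\label{pair}
C_{li}+[-m_{ij}]\,C_{lj}=0\quad\text{in }\ \Z[\Gamma/\QQ(1+b_{ij})].
\end{equation}
\end{prop}

\begin{proof}
In the first case put $\beta=\beta_i$ and follow the loop $\beta$ from a point of colour $i$. In the second case put $\beta=1+b_{ij}$ and follow the arrows $m_{ij},m_{ji}$ alternately. We get points $p_k$, $k\in\Z$. Write $d_{k,n}$, $Q_{k,n}$, $A_{k,n}$ for the objects at $p_k+n$. The part of $A_{k,n}$ in these variables is
$$Q_{k,n}\,Q_{k-1,n+1}\,Q_{k,n+1}^{-1}\,Q_{k+1,n}^{-1}.$$

Take a component of $T$ in a coset of the group generated by all $A_{k,n}$. For each $n$ the sum $\sum_kd_{k,n}$ is constant on this coset. Repeat the procedure of Lemma \ref{layer}, with $v_k$ the height for the class $p_k+\Z$, using Lemma \ref{fermion} in place of Lemma \ref{basic}(c). It gives $\sum_{k,n}d_{k,n}\ge0$. The sets $\{p_k+n\}$ partition the points of the colours concerned, and $T$ has degree zero. So this sum vanishes, and the second inequality in \eqref{step} is an equality at every step.

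Thus $h=-\delta$ at each step, and we can follow a single initial monomial $\Lambda$ by Lemma \ref{fermion}. Just before the step at $k$, the exponent of $Q_{k,n}$ is $\sum_{k'\le k}d_{k',n}(\Lambda)$. It vanishes for large $k$, since $T$ involves finitely many variables. Hence $\sum_kd_{k,n}=0$ for every $n$, on every monomial of $T$.

The current $T$ involves the colour $l$, by Lemmas \ref{twist} and \ref{all}. So $h>0$ in some coset for some class of colour $l$. Otherwise Lemma \ref{fermion} would give $\delta\ge0$ everywhere, hence $\delta=0$, and $T$ would not involve this colour. Thus two monomials of $T$ have ratio $\prod_xA_{(l,x)}^{\phi(x)}$ with $\sum\phi(x)\ne0$. By the previous paragraph, $\sum\phi(x)[x]$ annihilates the element in the statement, in the ring $\Z[\Gamma/\QQ\beta]$. This ring is a domain, and $\sum\phi(x)[x]$ is nonzero in it.
\end{proof}

\begin{thm}\label{exact}
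Let a generic connected system have a nontrivial current.

{\rm(a)} If all $S_i$ are bosons, then $(b_{ij})$ is a multiple of the Gram matrix of the simple roots of a simple Lie algebra, or of $\mathfrak{osp}(1|2n)$. A white colour has the loop $b_{ii}/2$. A black colour has the loops $b_{ii}$ and $(1-b_{ii})/2$.

{\rm(b)} If all $S_i$ are fermions, then the diagram is a chain, a triangle, or a triangle with a chain attached at one node. Every connected triple of colours satisfies
$$b_{ij}+b_{il}+b_{jl}=-1.$$

\noindent In both cases, after a shift,
$$f_{ij}(\zeta)=\frac{(q^{(1-b_{ij})/2}\zeta;q)_\infty}{(q^{(1+b_{ij})/2}\zeta;q)_\infty}\qquad(i\ne j).$$
\end{thm}

\begin{proof}
If $\beta$ is irrational, an element of $\QQ\beta$ is determined by its image in $G$.

(a) There are no isotropic simple roots, so $\g$ is a simple Lie algebra or $\mathfrak{osp}(1|2n)$. For a black colour, Proposition \ref{divis} with $l=i$ gives $2\beta_i'-1\in\QQ\beta_i$. Hence $\beta'_i=(1-\beta_i)/2$ and $b_{ii}=\beta_i$. For $l\ne i$ it gives $b_{il}\in\QQ\beta_i$, so $b_{il}=a_{il}b_{ii}/2$. The diagram is a tree, so a shift gives $m_{ij}=m_{ji}$. This is the formula for $f_{ij}$.

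(b) By the tables of Dynkin diagrams \cite{FSS}, the bases with only isotropic roots are the chains of type $\mathfrak{sl}$, the triangle of $D(2,1;\alpha)$, and the triangles with a chain of type $\mathfrak{osp}$. In all of them $B_{il}+B_{jl}=-B_{ij}$ when $i,j$ are adjacent and $l$ is adjacent to one of them. Applying $[x]\mapsto x$ to \eqref{pair} gives $b_{il}+b_{jl}\in\QQ(1+b_{ij})$. So this sum is $-(1+b_{ij})$.

It remains to treat the shift on a triangle. There \eqref{pair} reads
$$[1-m_{il}]-[m_{li}]+[1-m_{jl}-m_{ij}]-[m_{lj}-m_{ij}]=0.$$
So $\QQ(1+b_{ij})$ contains either both $b_{il}$ and $b_{jl}$, or $m_{ij}+m_{jl}+m_{li}-1$. The first alternative cannot hold for both pairs $(i,j)$ and $(i,l)$, since the irrational line $\QQ b_{jl}$ would then contain $b_{il}$ and $1+b_{il}$. So we may assume the second.

By Theorem \ref{classical}, the image of $m_{ij}+m_{jl}+m_{li}$ in $G$ is $(B_{ij}+B_{jl}+B_{li})/2=0$. Hence $m_{ij}+m_{jl}+m_{li}=1$. All six arrows have total length $2$, so the opposite cycle also has length $1$. Therefore a shift gives $m_{ij}=m_{ji}$ on every edge.
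\end{proof}

The systems in (a) are the screening currents $S_i^-$ of \cite{FR}, with $\mathfrak{osp}(1|2n)$ corresponding to the type $A_{2n}^{(2)}$. The fermionic Cartan matrices of \cite{FJM} have entries $q^{b_{ij}/2}-q^{-b_{ij}/2}$ in our notation, and their finite $qq$-characters of degree zero give currents \cite[Theorem 6.1]{FJM}. So (b) shows that the known examples are the only connected ones whose nonzero off-diagonal exponents are irrational.

\section{The existence of currents.}

We now show that no superalgebra can be removed from Theorem \ref{main}. The method is that of $qq$-characters \cite{FJM}, and the currents for the classical series are those of \cite{FR,FJMV}.

Let $\cP$ be a finite partially ordered set of points, and let $\Lambda\in L$ have degree zero. For an order ideal $U\subset\cP$ put $\Lambda_U=\Lambda\prod_{p\in U}A_p$. Call a point \emph{addable} or \emph{removable} if adding it to $U$, or removing it, gives another ideal.

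\begin{lemma}\label{poset}
Suppose that for each $U$ the denominator of the $Q$-part of $\Lambda_U$ has no repeated factor, and is the product of $Q_p$ over the addable points and of $Q_{p+1}$ over the removable points. Then $\sum c_U\Lambda_U$ is a current for suitable $c_U\ne0$.
\end{lemma}

\begin{proof}
The poles fall into pairs: that of $\Lambda_U$ at $p$, and that of $\Lambda_{U\cup p}$ at $p+1$. Both residues are multiples of $S_p\Lambda_U$. They cancel for one nonzero value $\rho(U,p)$ of $c_{U\cup p}/c_U$. If $p,p'$ are both addable, then
$$\frac{\rho(U\cup p',p)}{\rho(U,p)}=\frac{g_p(A_{p'})}{g_{p+1}(A_{p'})}(0).$$
By \eqref{rule} this is symmetric in $p,p'$. Any two orders of building an ideal differ by such transpositions, so the $c_U$ exist.
\end{proof}

Below we write $Q_i(x)$ for $Q_{(i,x)}$. For adjacent $i<j$ we take $m_{ij}=0$ and $m_{ji}=1+b_{ij}$, unless stated otherwise. The parameters $\beta,\beta',\kappa$ are irrational.

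\medskip\noindent
\emph{The classical series.} Choose $\varepsilon_1,\dots,\varepsilon_N\in\{\beta,1-\beta\}$. For $k<N$ let $S_k$ have the loop $\varepsilon_k$ if $\varepsilon_k=\varepsilon_{k+1}$, and be a fermion otherwise. Let $b_{k-1,k}=-\varepsilon_k$. Take $\Lambda=Q_1(\varepsilon_1)/Q_1(0)$ and the chain $(1,0)<\dots<(N-1,0)$. The $Q$-parts of the monomials are
$$\frac{Q_k(\varepsilon_k)\,Q_{k-1}(1-\varepsilon_k)}{Q_k(0)\,Q_{k-1}(1)},\qquad1\le k\le N,$$
with absent colours omitted. Lemma \ref{poset} applies, and gives the type $\mathfrak{sl}(m|n)$.

For the orthosymplectic types add a colour $N$ and continue the chain according to one row of the table, where $\varepsilon=\varepsilon_N$ and $\eta=(1-\varepsilon)/2$:
$$\begin{array}{c|c|c|c}
\text{loops of }S_N&b_{N-1,N}&\text{next points}&x_{N-1}\\\hline
2\varepsilon&-2\varepsilon&(N,0)&1-2\varepsilon\\
\varepsilon/2&-\varepsilon&(N,0)<(N,\varepsilon/2)&1-\varepsilon/2\\
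\varepsilon,\ \eta&-\varepsilon&(N,0)<(N,\eta)&3\eta
\end{array}$$
(In the first row $N\geq2$.) Then return along $(N-1,x_{N-1})<\dots<(1,x_1)$, where $x_{k-1}=x_k+1-\varepsilon_k$. After the point $(k,x_k)$ the $Q$-part is
$$\frac{Q_{k-1}(x_k+1)\,Q_k(x_{k-1})}{Q_{k-1}(x_{k-1})\,Q_k(x_k+1)},$$
so the lemma applies again.

For a diagram with a fork, take $N\ge3$ and double the colour $N-1$ instead. The two copies of $(N-1,0)$ are incomparable. If the copies are fermions, join them by arrows of length $\varepsilon_{N-1}$ in both directions. Return from $k=N-2$, with $x_{N-1}=0$.

\medskip\noindent
\emph{The type $D(2,1;\alpha)$.} Let $S_1$ be a fermion, and let $S_2,S_3$ have the loops $\beta,\beta'$. Put $b_{12}=-\beta$, $b_{13}=-\beta'$, $b_{23}=0$ and $\theta=2-\beta-\beta'$. Take $\Lambda=Q_1(\theta)/Q_1(0)$. Let $\cP$ have the least element $(1,0)$, the greatest element $(1,\theta)$, and between them the two incomparable chains
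$$(2,0)<(1,1-\beta)<(3,1-\beta),\qquad(3,0)<(1,1-\beta')<(2,1-\beta').$$
The $18$ monomials satisfy Lemma \ref{poset} when $\theta\ne0,1$ and $\beta-\beta'\ne0,\pm1$.

\medskip\noindent
\emph{The types $G(3)$ and $F(4)$.} Here $S_1$ is a fermion, $S_2$ has the loop $\kappa$, and $b_{12}=-\kappa$. For $G(3)$, $S_3$ has the loop $3\kappa$ and $b_{23}=-3\kappa$. For $F(4)$, $S_3$ and $S_4$ have the loop $2\kappa$ and $b_{23}=b_{34}=-2\kappa$.

Write $i_{ab}$ for the point $(i,x)$ with $x=a-b\kappa$. Put $Q_{ab}=Q_1(x)$, and let $X_{ab},Y_{ab},Z_{ab}$ be $Q_i(x+\beta_i)/Q_i(x)$ for $i=2,3,4$. The set $\cP$ is the union of a set $\cP_0$ and of its translate by $1-\kappa$, which adds $1$ to both indices. For $G(3)$ take
$$\cP_0:\quad 1_{00}<2_{00}<3_{00}<2_{13}<2_{12}<3_{12}<2_{25}<1_{36},$$
with the relations $2_{00}<1_{11}$, $2_{12}<2_{11}$, $2_{25}<2_{24}$, $1_{36}<2_{36}$ between the two copies. The $Q$-parts for the ideals of $\cP_0$, beginning with $\Lambda$, are
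\begin{gather*}
\frac{Q_{24}}{Q_{00}},\quad
\frac{Q_{24}X_{00}}{Q_{10}},\quad
\frac{Q_{24}Y_{00}}{Q_{11}X_{11}},\quad
\frac{Q_{24}X_{12}X_{13}}{Q_{11}Y_{13}},\quad
\frac{Q_{23}X_{12}}{Q_{11}X_{24}},\\
\frac{Q_{22}Y_{12}}{Q_{11}X_{23}X_{24}},\quad
\frac{Q_{22}X_{25}}{Q_{11}Y_{25}},\quad
\frac{Q_{22}Q_{35}}{Q_{11}Q_{36}X_{36}},\quad
\frac{Q_{22}Q_{35}}{Q_{11}Q_{46}}.
\end{gather*}
For $F(4)$ take
$$\cP_0:\quad1_{00}<2_{00}<3_{00}<\{2_{12},4_{00}\}<3_{12}<2_{24}<1_{35},$$
with the relations $2_{00}<1_{11}$, $2_{12}<2_{11}$, $2_{24}<2_{23}$, $1_{35}<2_{35}$. The $Q$-parts are
\begin{gather*}
\frac{Q_{23}}{Q_{00}},\quad
\frac{Q_{23}X_{00}}{Q_{10}},\quad
\frac{Q_{23}Y_{00}}{Q_{11}X_{11}},\quad
\frac{Q_{23}X_{12}Z_{00}}{Q_{11}Y_{12}},\quad
\frac{Q_{23}X_{12}}{Q_{11}Z_{12}},\quad
\frac{Q_{22}Z_{00}}{Q_{11}X_{23}},\\
\frac{Q_{22}Y_{12}}{Q_{11}X_{23}Z_{12}},\quad
\frac{Q_{22}X_{24}}{Q_{11}Y_{24}},\quad
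\frac{Q_{22}Q_{34}}{Q_{11}Q_{35}X_{35}},\quad
\frac{Q_{22}Q_{34}}{Q_{11}Q_{45}}.
\end{gather*}
An ideal of $\cP$ consists of an ideal $U$ of $\cP_0$ and the translate of an ideal $U'$. Its monomial is $\Lambda_U$ times the translate of $\Lambda_{U'}/\Lambda$. There are $32$ ideals for $G(3)$ and $41$ for $F(4)$. Multiplying the listed entries verifies the hypothesis of Lemma \ref{poset} for each of them. In doing so, note that a product $X_{ab}X_{a,b+1}\cdots X_{ab'}$ telescopes to one zero and one pole.

\medskip
For the exceptional Lie algebras we quote the existence of a fundamental field in the commutant of the screening currents of \cite{FR}. It is constructed in \cite{BP} for $G_2$ and in \cite[Theorem B]{A} for $F_4$, $E_6$, $E_7$. For $E_8$ it is the $qq$-character of \cite{N} in the operator form of \cite{KP}, and it contains derivatives. Thus we have:

\begin{thm}
Every simple Lie algebra, and every superalgebra in \eqref{list}, arises in Theorem \ref{main} from a generic system with a nontrivial current.
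\end{thm}

The currents above, together with the $18$-term current of \cite{FJM} for the fermionic triangle, also show that every system in Theorem \ref{exact} has a nontrivial current. So the conditions there are necessary and sufficient.

\section{Discussions}

When bosons and fermions are mixed, the classical limit need not determine the exponents. The three-colour system of Section 7 has a current for every rational $\theta\ne0,1$. All these systems have the classical limit of $\mathfrak{sl}(2|2)$, whose usual quantization has $\theta=1$. So the rational ambiguity in Theorem \ref{main} cannot be removed in general. Proposition \ref{divis} restricts it, but we have not determined it for every mixed system.

Theorem \ref{main} also gives no information on couplings that vanish in the classical limit, for example between two fermions with rational $b_{ij}$. Finally, we have taken the same difference step $q$ for all screening currents, as in \cite{DF,FJM}. The systems of \cite{FJMV} with several steps lie outside our classification.

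\end{document}
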